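\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ff}{\mathbf f}
\newcommand{\rH}{\mathrm H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
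\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Logarithmic tangent sheaves in low degree]{Stability of logarithmic tangent sheaves in low degree.\\ Permanents and prehomogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\PP^N$ be a reduced complex hypersurface of degree $d\le N$, with arbitrary singularities. We show that its logarithmic tangent sheaf fails to be slope-stable exactly when the equation of $D$ is an algebraic function of linear forms and at most $d-1$ further forms, with small Jacobian degree. We then determine the Harder--Narasimhan filtration of this sheaf for the invariant hypersurfaces of all irreducible prehomogeneous vector spaces. We also prove stability for permanents and for the basic invariants of simple Lie algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a complex vector space of dimension $N+1\ge3$ and let $D\subset\PP^N$ be the hypersurface defined by a reduced form $F$ of degree $d\ge2$ on $V$. The logarithmic tangent sheaf $\cT_D$ is the sheaf of derivations that annihilate $F$:
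\[
0\to\cT_D\to V\otimes\cO_{\PP^N}\xrightarrow{\nabla F}\cO_{\PP^N}(d-1).
\]
It is reflexive, of rank $N$ and degree $1-d$. In order to study $D$ through moduli of sheaves, one needs to know when $\cT_D$ is stable.

Stability was proved for generic arrangements of at least $N+2$ hyperplanes in \cite{DK}, and under bounds on isolated singularities in \cite{Di}. Faenzi and Marchesi \cite{FM} gave a cohomological criterion suited to singular loci of small dimension. They also stressed the lack of methods for very singular hypersurfaces, such as orbit closures. They treated two families of this kind, the generic and the symmetric determinant, by identifying the restriction of $\cT_D$ to a surface with a bundle of principal parts. The modules of logarithmic derivations of adjoint and polar discriminants were later described in \cite{BFM1,BFM2}.

This paper characterizes stability in the range $d\le N$, with no assumption on the singularities. For hypersurfaces with continuous symmetries this is the only range to consider: a vector field tangent to $D$ gives a subsheaf $\cO_{\PP^N}(-1)\subset\cT_D$, which prevents slope-stability when $d>N$. It is also the range in which the Bogomolov--Sommese theorem does not give semistability for log canonical pairs, see Remark \ref{lc}.

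A \emph{decomposition} of $F$ is a sequence $\ff=(f_1,\dots,f_m)$ of algebraically independent forms, with $2\le m\le N$, such that $F$ is algebraic over $\CC(f_1,\dots,f_m)$. Write:
\[
df_1\wedge\dots\wedge df_m=h\,\omega_\ff,
\]
where $h$ is a polynomial and the coefficients of the $m$-form $\omega_\ff$ have no common factor. The degree $e(\ff)$ of these coefficients is the \emph{Jacobian degree} of $\ff$. We call $\ff$ \emph{destabilizing} if:
\begin{equation}\label{destab}
\frac{e(\ff)}{N+1-m}\le\frac{d-1}{N}.
\end{equation}
This forces $e(\ff)\le d-2$. Let $\cK_\ff\subset\cT_D$ be the sheaf of derivations that annihilate $f_1,\dots,f_m$. Our first result, proved in \S\ref{sec:low}, says that these subsheaves account for every failure of stability.

\begin{MainTheorem}\label{A}
Assume $d\le N$. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\cT_D$ is not slope-stable;
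\item $F$ has a destabilizing decomposition;
\item $F$ has a destabilizing decomposition in which at most $d-1$ forms are not linear.
\end{enumerate}
Moreover, every term $\cK\ne0,\cT_D$ of the Harder--Narasimhan filtration of $\cT_D$ with $\mu_{\min}(\cK)>-1$ is of the form $\cK_\ff$.
\end{MainTheorem}

When $D$ has enough symmetries, a destabilizing decomposition is severely constrained, see \S\ref{sec:sym}.

\begin{MainTheorem}\label{B}
Assume $d\le N$. Let $\Gamma\subset\GL(V)$ be a closed subgroup that preserves $D$ and acts irreducibly on $V$. Suppose that $\Gamma$ is connected or that $D$ is normal. If $\cT_D$ is not slope-stable, then $F$ has a destabilizing decomposition $\ff=(f_1,\dots,f_m)$ such that:
\begin{enumerate}[label=\roman*)]
\item $m\le d-1$ and $e(\ff)\ge m(N+1-m)/N$;
\item $\omega_\ff$ is an eigenvector of $\Gamma$;
\item every connected simple subgroup of $\Gamma$ of dimension at least $2d-4$ fixes $f_1,\dots,f_m$.
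\end{enumerate}
\end{MainTheorem}

For the generic determinant, the symmetric determinant and the Pfaffian, the last item makes each $f_i$ a scalar multiple of a power of $F$, which is impossible since $m\ge2$. This recovers the stability of both kinds of determinants proved in \cite{FM}. No free resolution is involved, so the method also applies to hypersurfaces such as the permanent, whose Jacobian ideal is poorly understood.

\begin{MainCorollary}\label{C}
The sheaf $\cT_D$ is slope-stable in each of the following cases:
\begin{enumerate}[label=\roman*)]
\item $F$ is the permanent of an $n\times n$ matrix of variables, with $n\ge3$;
\item $V$ is a simple Lie algebra and $F$ belongs to a system of basic invariants;
\item $3\le d\le N$, the stabilizer of $D$ acts irreducibly on $V$, and $\dim\operatorname{sing}(D)\le N-d$.
\end{enumerate}
\end{MainCorollary}

Our main application concerns prehomogeneous spaces. Let $G\subset\GL(V)$ be a connected semisimple group that acts irreducibly, has a dense orbit in $\PP^N$, and preserves a hypersurface $D$. Then $D$ is unique and irreducible, and we call it a \emph{prehomogeneous hypersurface}. By Sato and Kimura \cite{SK}, all pairs $(G,V)$ arise from the thirty cases of Table \ref{table} by iterating the \emph{castling transform}:
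\[
(G_0\times\SL_n,\ V_0\otimes\CC^n)\longleftrightarrow(G_0\times\SL_{v-n},\ V_0^*\otimes\CC^{v-n}),\qquad 1\le n<v=\dim V_0 .
\]
Each case thus gives an infinite tree of hypersurfaces. The two determinants are the roots of the first two cases.

\begin{MainTheorem}\label{D}
The logarithmic tangent sheaf of a prehomogeneous hypersurface is slope-stable, with exactly the following exceptions.
\begin{enumerate}[label=\roman*)]
\item The space $V$ is castling equivalent to $S^3\CC^2$, $S^2\CC^3\otimes\CC^2$ or $\wedge^2\CC^5\otimes\CC^4$. Then $\cT_D\simeq N.\cO_{\PP^N}(-1)$.
\item The pair $(G,V)$ is obtained from $(H\times\SL_2,\ J\otimes\CC^2)$, where $(H,J)$ is one of:
\[
(\SL_3\times\SL_3,\ \CC^3\otimes\CC^3),\qquad(\SL_6,\ \wedge^2\CC^6),\qquad(E_6,\ \CC^{27}),
\]
by a possibly empty sequence of castling transforms, none of which replaces the given factor $\SL_2$. Then $\cT_D$ is not slope-semistable, and:
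\[
\cT_D\simeq\cK\oplus3.\cO_{\PP^N}(-1),
\]
where $\cK$ is slope-stable of rank $N-3$ and degree $4-d$.
\end{enumerate}
\end{MainTheorem}

The hypersurfaces in i) are the well-known linear free divisors of the Sato--Kimura list, see \cite{GMS}. In ii), $F$ is the discriminant of a binary cubic covariant, and the splitting resembles those found in \cite{BFM1,BFM2}. The theorem is proved in \S\ref{sec:pv}.

Two ideas are borrowed. The first is that a sufficiently positive subsheaf of a tangent sheaf is a foliation with algebraic leaves. It goes back to Miyaoka \cite{Mi}, Bost \cite{Bo} and Bogomolov--McQuillan \cite{BM}, and we use the version of Campana--P\u aun \cite{CP}. The second is to compare slopes through a second fundamental form, as in the Grauert--M\"ulich theorem \cite[\S3.1]{HL}. We apply it once to a destabilizing foliation and once more to the isotropy algebras of its leaves. Both steps need characteristic zero.

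\medskip
\noindent\textbf{Notation.} We write $\PP^N$ for the space of lines in $V$, $R=\CC[V]$ and $\cO=\cO_{\PP^N}$. The direct sum of $n$ copies of a sheaf $\cF$ is $n.\cF$. If $\cK\subset V\otimes\cO$, we view $\rH^0_*(\cK)=\bigoplus_t\rH^0(\cK(t))$ as a module of derivations of $R$. The graded ring of polynomials annihilated by this module is denoted by $B(\cK)$.

From now on, stable means slope-stable. For a coherent sheaf $\cF$, we let $\mu_{\min}(\cF)$ be the least slope of a non-zero torsion-free quotient, or $+\infty$ if $\cF$ is torsion. This number does not decrease under generically surjective maps, and it is additive under tensor products \cite[Theorem 3.1.4]{HL}. A map from $\cF$ to a torsion-free sheaf $\cQ$ vanishes if $\mu_{\min}(\cF)>\mu_{\max}(\cQ)$.

A non-zero saturated subsheaf $\cK\subset\cT_D$ is \emph{extremal} if $\mu(\cK)=\mu_{\max}(\cT_D)$. Then $\cK$ is reflexive and slope-semistable, and $\mu_{\max}(\cT_D/\cK)\le\mu(\cK)\le0$. If $d\le N$, we also have $\mu(\cK)>-1$. The sheaf $\cT_D$ is stable if and only if it has no proper extremal subsheaf.

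\section{Stability in low degree}\label{sec:low}

In \S\ref{sub:int} we show that extremal subsheaves are cut out by polynomial first integrals. In \S\ref{sub:osc} we bound the number of non-linear ones.

\subsection{Polynomial first integrals}\label{sub:int}

Let $\ff$ be a decomposition of $F$. The sheaf $\cK_\ff$ is the kernel of the Jacobian map $V\otimes\cO\to\bigoplus_i\cO(\deg f_i-1)$. It is saturated, and it lies in $\cT_D$ because $dF\wedge\omega_\ff=0$. The image of the Jacobian map has rank $m$ and degree $\sum_i(\deg f_i-1)-\deg h$. Hence:
\begin{equation}\label{Kf}
\rk\cK_\ff=N+1-m,\qquad\deg\cK_\ff=-e(\ff).
\end{equation}

For the converse we use \cite[Theorem 1.1]{CP}: if $\cF\subset\cT_X$ is a foliation on a projective manifold and $\mu_{\min}(\cF)>0$ with respect to some movable curve class, then the leaves of $\cF$ are algebraic.

\begin{Proposition}\label{int}
Let $\cK\subset\cT_D$ be a non-zero proper saturated subsheaf such that:
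\[
\mu_{\min}(\cK)>-1,\qquad\mu_{\min}(\cK)\ge\mu_{\max}(\cT_D/\cK).
\]
Then $\rH^0_*(\cK)$ is closed under the Lie bracket. Any transcendence basis $\ff$ of $B(\cK)$ consisting of forms is a decomposition of $F$, and $\cK=\cK_\ff$.
\end{Proposition}

\begin{proof}
The bracket of sections of $\cT_D(a)$ and $\cT_D(b)$ is a section of $\cT_D(a+b-1)$. On $\rH^0_*(\cK)$ it is $R$-bilinear modulo $\rH^0_*(\cK)$, so it induces a map:
\[
\cK\otimes\cK\to(\cT_D/\cK)(-1).
\]
This map vanishes, because $2\mu_{\min}(\cK)>\mu_{\max}(\cT_D/\cK)-1$. Thus $\cK$ defines a foliation on the affine space $V$, of codimension $m=N+1-\rk\cK$. Note that $2\le m\le N$.

Embed $V$ in $\PP^{N+1}$ and let $\pi:\PP^{N+1}\dashrightarrow\PP^N$ be the projection from the origin. The constant vector fields of $V$ give an inclusion $V\otimes\cO_{\PP^{N+1}}(1)\subset\cT_{\PP^{N+1}}$. Our foliation extends to a foliation $\cF\subset\cT_{\PP^{N+1}}$, which away from the origin is the saturation of $\pi^*\cK(1)$. Let $\cQ$ be a non-zero torsion-free quotient of $\cF$. Its restriction to a general hyperplane, identified with $\PP^N$ by $\pi$, is torsion-free and receives a generically surjective map from $\cK(1)$. So $\mu(\cQ)\ge\mu_{\min}(\cK)+1>0$, and the leaves of $\cF$ are algebraic. The closures of general leaves are then the fibres of a rational map \cite[Lemma 3.2]{AD}. Therefore the rational functions on $V$ annihilated by $\rH^0_*(\cK)$ form a field of transcendence degree $m$.

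Let $u/u'$ be a non-zero element of this field, with $u,u'\in R$ coprime. For $\theta\in\rH^0_*(\cK)$ we have $\theta(u)u'=u\theta(u')$, so $u$ divides $\theta(u)$. The map $\theta\mapsto\theta(u)/u$ is $R$-linear and sends $\rH^0(\cK(a))$ to polynomials of degree at most $a-1$. Its homogeneous components are thus maps $\cK\to\cO(-j)$ with $j\ge1$. They vanish, since $\mu_{\min}(\cK)>-1$. Hence $u,u'\in B(\cK)$, and $B(\cK)$ has transcendence degree $m$.

Since $F\in B(\cK)$, a homogeneous transcendence basis $\ff$ is a decomposition of $F$. The sheaves $\cK\subset\cK_\ff$ are saturated of the same rank, so they are equal.
\end{proof}

\subsection{Osculating sheaves}\label{sub:osc}

The \emph{span} of a subsheaf $\cK\subset V\otimes\cO$ is the smallest subspace $W\subset V$ such that $\cK\subset W\otimes\cO$. Recall that a subsheaf of a trivial bundle which is closed under differentiation is generically a constant subbundle.

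\begin{Lemma}\label{osc}
Let $\cK\subset\cT_D$ be extremal, of rank $r$ and degree $-e$, and let $W$ be its span. Put $s=\dim W-r$. Then:
\begin{gather}
\mu_{\min}\big((W\otimes\cO)/\cK\big)\ge\mu(\cK)+1+\frac1N,\label{osc1}\\
e\ge\frac{rs}{N},\qquad s\le d-1.\label{osc2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $\cK_{-1}=0$ and $\cK_0=\cK$. Let $\cK_{j+1}\subset W\otimes\cO$ be generated by $\cK_j$ and the derivatives of its local sections along local vector fields. By the Leibniz rule, differentiation induces $\cO$-linear surjections:
\[
(\cK_j/\cK_{j-1})\otimes\cT_{\PP^N}\to\cK_{j+1}/\cK_j,\qquad j\ge0.
\]
The bundle $\cT_{\PP^N}$ is stable of slope $1+1/N$. Hence $\mu_{\min}(\cK_j/\cK_{j-1})\ge\mu(\cK)+j(1+1/N)$. The chain $(\cK_j)$ stops at a sheaf closed under differentiation, which is generically $W\otimes\cO$. This proves \eqref{osc1}.

For \eqref{osc2} we may assume $s>0$. The sheaf $(W\otimes\cO)/\cK$ is torsion-free of slope $e/s$, so $e/s+e/r\ge(N+1)/N$. As $r+s\le N+1$, we get $e\ge rs/N$. Finally, $s\le Ne/r\le d-1$ because $\mu(\cK)\ge\mu(\cT_D)$.
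\end{proof}

\subsection{Proof of Theorem \ref{A}}

Clearly iii) implies ii), and ii) implies i) by \eqref{Kf}. Assume i), and let $\cK$ be a proper extremal subsheaf with span $W$. Since $d\le N$, Proposition \ref{int} applies to $\cK$. The linear forms vanishing on $W$ lie in $B(\cK)$. Complete a basis of them to a homogeneous transcendence basis $\ff$ of $B(\cK)$. This takes $\dim W-\rk\cK$ further forms, which is at most $d-1$ by \eqref{osc2}. We have $\cK=\cK_\ff$, so $\ff$ is destabilizing and iii) holds. The last assertion of the theorem is a special case of Proposition \ref{int}. \qed

\begin{Remark}\label{lc}
Suppose that $(\PP^N,D)$ is log canonical. A torsion-free quotient of $\cT_D(1)$ of rank $q<N$ and negative degree would give an ample line subsheaf of $\Omega^{[q]}_{\PP^N}(\log D)$. This is excluded by the Bogomolov--Sommese theorem \cite[Theorem 7.2]{GKKP}. Hence $\cT_D$ is stable for $d\ge N+2$ and slope-semistable for $d=N+1$. Theorem \ref{A} covers all the remaining degrees.
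\end{Remark}

\section{Hypersurfaces with symmetries}\label{sec:sym}

Throughout this section we assume $d\le N$.

\subsection{Invariant extremal subsheaves}

If $\cT_D$ is not slope-semistable, its maximal destabilizing subsheaf is invariant under all symmetries of $D$. The next lemma also takes care of the strictly semistable case.

\begin{Lemma}\label{min}
Let $\Gamma\subset\GL(V)$ preserve $D$ and act irreducibly. Let $\cK$ be minimal among the $\Gamma$-invariant extremal subsheaves of $\cT_D$. Then $\cK$ is stable in each of the following cases:
\begin{enumerate}[label=\roman*)]
\item $D$ is normal and $\cK=\cT_D$;
\item $\Gamma$ is the identity component of the stabilizer of $F$, and $\rH^0(\cK(1))\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The saturation of the sum of the stable extremal subsheaves contained in $\cK$ is invariant and extremal, so it equals $\cK$. Thus $\cK$ contains a direct sum of such subsheaves with the same rank and degree as $\cK$. Both sheaves are reflexive, so they coincide. It is therefore enough to show that $\cK$ is simple.

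In case i), the Jacobian ideal sheaf $\mathcal J$ defines a subscheme of codimension at least $3$, so $\Ext^1(\mathcal J(d-1),\cO)=0$. Any endomorphism of $\cT_D$ then extends to $V\otimes\cO$ and induces a scalar on $\mathcal J(d-1)$. Subtracting this scalar, we get a map $V\otimes\cO\to\cT_D$. It vanishes, because $\rH^0(\cT_D)$ is a proper invariant subspace of $V$. So $\cT_D$ is simple.

In case ii), the group $\Gamma$ is connected, acts irreducibly and contains finitely many scalars, so it is semisimple. Its Lie algebra is $\fg=\rH^0(\cT_D(1))$, and $\mathfrak k=\rH^0(\cK(1))$ is a non-zero ideal of $\fg$. Being connected, $\Gamma$ preserves each isotypic component of $\cK$. So $\cK\simeq\cK'\otimes M$, with $\cK'$ stable and $M$ a vector space. The action of $\Gamma$ on the algebra $\End(\cK)=\End(M)$ makes $M$ a $\fg$-module, which is irreducible by minimality of $\cK$. We get an isomorphism of $\fg$-modules $\mathfrak k\simeq U\otimes M$, where $U=\mathrm{Hom}_{\End(M)}(M,\mathfrak k)$.

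Suppose $\dim M\ge2$, and let $\fg_1$ be a simple factor of $\fg$ acting non-trivially on $M$. The Cartan product of $M$ with any irreducible summand of $U$ is a submodule of $\fg$ on which $\fg_1$ acts non-trivially, so it is $\fg_1$. Hence $U$ is irreducible and the other factors act trivially on $U$ and $M$, so that $\mathfrak k=\fg_1$. A tensor product of two non-trivial irreducible $\fg_1$-modules is reducible, so $\dim U=1$. Every subspace of $\fg_1$ is then of the form $\rH^0(\cK'(1)\otimes M')$ with $M'\subset M$, and is a subalgebra by Proposition \ref{int}. This is false for the plane spanned by two opposite root vectors. So $\dim M=1$.
\end{proof}

\subsection{The action on first integrals}

Let $\cK=\cK_\ff$ be a proper extremal subsheaf with span $V$, where $\ff=(f_1,\dots,f_m)$. Let $G\subset\GL(V)$ be a connected semisimple group that preserves $D$ and $\cK$. Its Lie algebra $\fg$ consists of sections of $\cT_D(1)$ and acts on $B(\cK)$. Let $\fa$ be the sum of the simple factors of $\fg$ that act non-trivially on $B(\cK)$. Denote by $\cL$ and $\cI$ the kernel and image of the evaluation map:
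\begin{equation}\label{ev}
\fa\otimes\cO\to(\cT_D/\cK)(1).
\end{equation}
At a general point, $\cL$ is the isotropy algebra of the leaf through that point. We show that it is small.

\begin{Proposition}\label{iso}
Either $\cL=0$ or $\rk\cL<\deg\cI$. In both cases $\dim\fa<2(m-1)$.
\end{Proposition}

\begin{proof}
Put $\mu=\mu(\cK)$, so that $-1<\mu\le0$ and $\mu_{\max}(\cI)\le\mu+1$. In particular $\deg\cI\le\rk\cI\le m-1$. Since $\dim\fa=\rk\cL+\rk\cI$, the second assertion follows from the first.

No non-zero element of $\fa$ annihilates $B(\cK)$, so $\rH^0(\cL)=0$. Let $(A_j)$ be a basis of $\fa$. A local section $\sum_j s_jA_j$ lies in $\cL$ if and only if:
\[
\sum_j s_j\,A_j(f_i)=0,\qquad i=1,\dots,m.
\]
The coefficients $A_j(f_i)$ belong to $B(\cK)$. Therefore $\cL$ is closed under differentiation along local sections of $\cK(1)$.

Assume $\cL\ne0$. Let $\cL_1$ be the first term of its Harder--Narasimhan filtration and put $\lambda=\mu(\cL_1)$. Differentiation along local sections of $V\otimes\cO(1)$ gives an $\cO$-linear map:
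\[
\varphi:\cL_1\otimes V\otimes\cO(1)\to(\fa\otimes\cO)/\cL_1.
\]
It is non-zero. Otherwise the saturated subsheaf $\cL_1$ would be a constant subbundle, against $\rH^0(\cL)=0$.

The restriction of $\varphi$ to $\cL_1\otimes\cK(1)$ takes values in $\cL/\cL_1$. It vanishes, since $\lambda+\mu+1>\lambda>\mu_{\max}(\cL/\cL_1)$. So $\varphi$ factors through:
\[
\cF=\cL_1\otimes\big((V\otimes\cO)/\cK\big)(1).
\]
By \eqref{osc1} we have $\mu_{\min}(\cF)\ge\lambda+\mu+2+1/N$. This exceeds $\lambda$, so the image of $\varphi$ is not contained in $\cL/\cL_1$. We obtain a non-zero map $\cF\to\cI$, whence:
\[
\lambda+\mu+2+\frac1N\le\mu+1.
\]
Thus $\mu(\cL)\le\lambda<-1$, and $\deg\cI=-\deg\cL>\rk\cL$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{sub:B}

We first find a proper $\Gamma$-invariant extremal subsheaf $\cK$. If $D$ is normal, it exists by Lemma \ref{min} i). If $\Gamma$ is connected, then $\Gamma\subset\CC^*\cdot\widehat G$, where $\widehat G$ is the identity component of the stabilizer of $F$. So $\widehat G$ acts irreducibly and $\rH^0(\cT_D(1))\neq0$. By Lemma \ref{min} ii), a minimal $\widehat G$-invariant extremal subsheaf is proper, and it is $\Gamma$-invariant.

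By Proposition \ref{int}, $\cK=\cK_\ff$ for a destabilizing decomposition $\ff$. The span of $\cK$ is invariant, so it is $V$. Then $s=m$ in \eqref{osc2}, which gives i). The form $\omega_\ff$ is determined by $\cK$ up to a scalar, which gives ii). Item iii) follows from Proposition \ref{iso}, since $2(m-1)\le2d-4$. \qed

\begin{Remark}
An irreducible group of symmetries does not by itself give stability. Take $\delta\ge3$ and $t\ge m=2\delta-2$. Let $q_1,\dots,q_m$ be non-degenerate quadrics in disjoint sets of $t$ variables. The form $F=\sum q_i^\delta$ is fixed by the irreducible group $\mathrm O_t\wr S_m$. The decomposition $(q_1,\dots,q_m)$ has length and Jacobian degree $d-2$, and it satisfies \eqref{destab}.
\end{Remark}

\subsection{Proof of Corollary \ref{C}}

In each case we check the assumptions of Theorem \ref{B} and show that the decomposition $\ff$ it provides cannot exist. Write $e=e(\ff)$ and $\omega=\omega_\ff$.

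\smallskip
i) Let $\Gamma$ be generated by the scalings and permutations of rows and columns. It acts irreducibly. To see that $D$ is normal, choose a variable $x$ and write the irreducible form $F$ as $xP+Q$, with $P,Q$ coprime and independent of $x$. A component of codimension two of the singular locus in $V$ would be a component of $\{P=Q=0\}$, hence invariant under translations in $x$. This cannot hold for all variables.

As $\omega$ is an eigenvector of $\Gamma$, it is homogeneous of one and the same degree $j$ in each row and each column, differentials included. Then $jn=e+m\le2n-3$, so $j=1$ and $e=n-m$. Also $e\ge2$, by Theorem \ref{B} i). Hence $\omega$ is a linear combination of terms:
\[
\prod_{i\notin I}x_{i,\sigma(i)}\ \bigwedge_{i\in I}dx_{i,\sigma(i)},\qquad\sigma\in S_n,\quad|I|=m,\quad 2\le m\le n-2.
\]
Fix a term that occurs in $\omega$. Given a transposition $\tau$, the element $(\tau,\sigma\tau\sigma^{-1})$ of $S_n\times S_n$ multiplies this term by $-1$ if $\tau$ is supported in $I$, and by $1$ if $\tau$ is supported outside $I$. These elements are conjugate, so they act on $\omega$ by the same scalar. This is a contradiction.

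\smallskip
ii) Let $p=(p_1,\dots,p_\ell):V\to\CC^\ell$ be given by the basic invariants, with $F=p_1$, and let $\Gamma$ be the adjoint group. If $\mathsf h$ is the Coxeter number, then $d\le\mathsf h$ and $\dim\Gamma=N+1=\ell(\mathsf h+1)$. So $d\le N$ and $\dim\Gamma\ge2d-4$, and the $f_i$ are polynomials in $p_1,\dots,p_\ell$.

On $\CC^\ell$, let $\eta$ be the $m$-form obtained from $df_1\wedge\dots\wedge df_m$ by removing the common factor of its coefficients. We have $dp_1\wedge\eta=0$, so $\eta=dp_1\wedge\eta'$ for a polynomial form $\eta'$. By \cite{Ko}, the map $p$ is flat, and it is smooth outside a subset of codimension at least two. So $p^*\eta$ does not vanish on a divisor, and it is a scalar multiple of $\omega$. Since $p^*\eta=dF\wedge p^*\eta'$, we get $e\ge d-1$, a contradiction.

\smallskip
iii) Here $D$ is normal, since its singular locus has codimension at least $3$ in $\PP^N$. We have:
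\[
\rk\cK_\ff=N+1-m\ge N+2-d\ge\dim\operatorname{sing}(D)+2.
\]
It is shown in \cite[\S1.1]{FM}, by restriction to a linear space that misses $\operatorname{sing}(D)$, that no proper saturated subsheaf of such rank has slope at least $\mu(\cT_D)$. \qed

\section{Prehomogeneous hypersurfaces}\label{sec:pv}

\subsection{Basic setup}

Let $D$ be the prehomogeneous hypersurface of $(G,V)$. Then $R^G=\CC[F]$. Let $k$ be the order of the group of scalars contained in $G$, and put:
\[
\rho=\frac{N+1}{d}.
\]
The integer $k$ divides both $d$ and $N+1$.

Since $G$ has a dense orbit in $\PP^N$, the map $\fg\otimes\cO\to\cT_D(1)$ is generically surjective. A torsion-free sheaf that is generically generated by global sections has non-negative degree, and it is trivial if its degree is zero. As $\deg\cT_D(1)=N+1-d$, we obtain $\rho\ge1$, and:
\begin{equation}\label{free}
\rho=1\quad\Longrightarrow\quad\cT_D\simeq N.\cO(-1).
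\end{equation}

\subsubsection{Section outline}
Suppose that $\rho>1$ and that $\cK$ is a proper invariant extremal subsheaf. We show in \S\ref{sub:num} that $(\cT_D/\cK)(1)$ has degree $0$ or $d/2$. In \S\ref{sub:zero} we exclude the second value. In \S\ref{sub:end} we determine when the first one occurs.

\subsubsection{Castling}
Let $V=V_0\otimes\CC^n$ and $V'=V_0^*\otimes\CC^{n'}$ be castling transforms of one another, with $n+n'=v=\dim V_0$. Objects attached to $V'$ carry a prime. By the first fundamental theorem, the $\SL_n$-invariants on $V$ and the $\SL_{n'}$-invariants on $V'$ are both identified with the coordinate ring of the affine cone $Y$ over one Grassmannian. This correspondence is $G_0$-equivariant and takes $F$ to $F'$. In particular $d/n=d'/n'$.

For a sequence $\ff$ of $m$ algebraically independent forms, define $\omega_\ff$ and $e(\ff)$ as in the introduction. Put $a(\ff)=e(\ff)+m$. This is the degree of $\omega_\ff$, differentials included.

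\begin{Lemma}\label{castle}
We have $\rho=\rho'$ and $d/k=d'/k'$. If $\ff$ consists of $\SL_n$-invariants and $\ff'$ is the corresponding sequence on $V'$, then $a(\ff)/d=a(\ff')/d'$.
\end{Lemma}

\begin{proof}
The first equality follows from $\rho=vn/d$. Let $k_0$ be the order of the group of scalars in $G_0\subset\SL(V_0)$. Then $k=\operatorname{lcm}(k_0,n)$, so $d/k=(d/n)\gcd(k_0,n)/k_0$. Since $k_0$ divides $v$, we have $\gcd(k_0,n)=\gcd(k_0,n')$. This gives the second equality.

Outside a subset of codimension at least two, $V$ and $V'$ are principal bundles over the smooth variety $Y\setminus\{0\}$. Let $\phi_i$ be the form on $Y$ corresponding to $f_i$. The divisor of zeros of $d\phi_1\wedge\dots\wedge d\phi_m$ is cut out by a form $\psi$, because the Picard group of the Grassmannian is generated by the Pl\"ucker class. Therefore:
\[
\frac{a(\ff)}{n}=\sum_i\deg\phi_i-\deg\psi=\frac{a(\ff')}{n'}.\qedhere
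\]
\end{proof}

\subsubsection{Reduced spaces}
The pair $(G,V)$ is \emph{reduced} if no castling transform lowers $\dim V$, that is, if $V$ cannot be written as above with $v/2<n<v$. By \cite[\S7]{SK}, the reduced pairs with a non-constant invariant are those of Table \ref{table}, up to isogeny and automorphisms of $G$. Rows 1--29 are the regular spaces and row 30 is the non-regular one. The degrees are taken from \cite{SK}, and $k$ is read off from the centre of $G$.

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|c|c|c}
&G&V&d&k&\rho\\ \hline
1&G_0\times\SL_n&V_0\otimes\CC^n,\ \dim V_0=n\ge2&n&n&n\\
2&\SL_n&S^2\CC^n,\ n\ge2&n&n/\gcd(n,2)&(n+1)/2\\
3&\SL_{2n}&\wedge^2\CC^{2n},\ n\ge3&n&n&2n-1\\
4&\SL_2&S^3\CC^2&4&2&1\\
5&\SL_6&\wedge^3\CC^6&4&2&5\\
6&\SL_7&\wedge^3\CC^7&7&7&5\\
7&\SL_8&\wedge^3\CC^8&16&8&7/2\\
8&\SL_3\times\SL_2&S^2\CC^3\otimes\CC^2&12&6&1\\
9&\SL_6\times\SL_2&\wedge^2\CC^6\otimes\CC^2&12&6&5/2\\
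10&\SL_5\times\SL_3&\wedge^2\CC^5\otimes\CC^3&15&15&2\\
11&\SL_5\times\SL_4&\wedge^2\CC^5\otimes\CC^4&40&20&1\\
12&\SL_3\times\SL_3\times\SL_2&\CC^3\otimes\CC^3\otimes\CC^2&12&6&3/2\\
13&\Sp_{2l}\times\SL_{2n}&\CC^{2l}\otimes\CC^{2n},\ l\ge2n&2n&2n&2l\\
14&\Sp_6&\wedge^3_0\CC^6&4&2&7/2\\
15&\SO_v\times\SL_n&\CC^v\otimes\CC^n,\ v\ge\max(3,2n)&2n&n\text{ or }2n&v/2\\
\text{16--18}&\Spin_7\times\SL_n&\CC^8\otimes\CC^n,\ n=1,2,3&2n&\operatorname{lcm}(2,n)&4\\
19&\Spin_9&\CC^{16}&2&2&8\\
20&\Spin_{10}\times\SL_2&\CC^{16}\otimes\CC^2&4&4&8\\
21&\Spin_{10}\times\SL_3&\CC^{16}\otimes\CC^3&12&12&4\\
22,23&\Spin_{11},\ \Spin_{12}&\CC^{32}&4&2&8\\
24&\Spin_{14}&\CC^{64}&8&4&8\\
25,26&G_2\times\SL_n&\CC^7\otimes\CC^n,\ n=1,2&2n&n&7/2\\
27&E_6&\CC^{27}&3&3&9\\
28&E_6\times\SL_2&\CC^{27}\otimes\CC^2&12&6&9/2\\
29&E_7&\CC^{56}&4&2&14\\
30&\Sp_{2l}\times\SO_3&\CC^{2l}\otimes\CC^3,\ l\ge2&4&2&3l/2
\end{array}
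\]
\caption{Reduced irreducible prehomogeneous spaces with an invariant.}\label{table}
\end{table}

The table and Lemma \ref{castle} give, for every prehomogeneous hypersurface:
\begin{equation}\label{div}
d\in\{k,2k\},\qquad2\rho\in\mathbb Z.
\end{equation}

\subsection{Numerical constraints}\label{sub:num}

Assume $\rho>1$, that is, $d\le N$. Let $\cK=\cK_\ff$ be a proper $G$-invariant extremal subsheaf. Its span is $V$. Define $\fa\subset\fg$ as in \S\ref{sec:sym}, and let $q$ and $c$ be the rank and degree of $(\cT_D/\cK)(1)$. By \eqref{Kf}:
\[
q=m-1,\qquad c=a(\ff)-d.
\]

\begin{Lemma}\label{num}
One of the following holds:
\begin{enumerate}[label=\roman*)]
\item $c=0$, $\dim\fa=q\le d-2$, and $\cT_D\simeq\cK\oplus\big(\fa\otimes\cO(-1)\big)$;
\item $c=k=d/2<q$, $d\ge6$, $\rho>2$, and:
\begin{equation}\label{window}
\frac d2<\dim\fa<\frac{3d}2-2.
\end{equation}
\end{enumerate}
\end{Lemma}

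\begin{proof}
We have $q\le d-2$ by \eqref{osc2}. The simple factors of $\fg$ outside $\fa$ annihilate $\ff$, so they consist of sections of $\cK(1)$. Hence \eqref{ev} is generically surjective, and $0\le\deg\cI\le c$. Since $\cK$ is extremal:
\begin{equation}\label{cq}
0\le c\le q\,\frac{N+1-d}{N}<q\le d-2.
\end{equation}
The group $G$ has no non-trivial characters, so it fixes $\omega_\ff$. Looking at the scalars in $G$, we see that $k$ divides $a(\ff)$, hence also $c$. By \eqref{div} and \eqref{cq}, either $c=0$ or $c=k=d/2$.

If $c=0$, then $\cL=0$ by Proposition \ref{iso}. So \eqref{ev} is an injective map of trivial bundles of the same rank, hence an isomorphism. It factors through $\cT_D(1)$, which gives the splitting.

If $c=d/2$, then $d$ is even and \eqref{cq} gives $d\ge6$. Since $q/N<d/(N+1)$, it also gives $1/2<1-1/\rho$, so $\rho>2$. Finally, Proposition \ref{iso} yields $q\le\dim\fa<q+c$, and \eqref{window} follows.
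\end{proof}

\subsection{The quotient has degree zero}\label{sub:zero}

\begin{Proposition}\label{zero}
Case \textup{ii)} of Lemma \ref{num} does not occur.
\end{Proposition}

\begin{proof}
Suppose it does. We first show that $V$ is at most one castling transform away from a reduced space. Assume that $V$ is not reduced. Write $V=V_0\otimes\CC^n$ with $v/2<n<v$, and let $V'$ be the castling transform. We claim:
\begin{equation}\label{quarter}
v/4<n'<v/2.
\end{equation}
If $\ssl_n\subset\fa$, then \eqref{window} gives $n^2<3d/2=3nv/(2\rho)<3nv/4$, so $n<3v/4$. If $\ssl_n\not\subset\fa$, then $\ff$ consists of $\SL_n$-invariants. Since $a(\ff)=3d/2$, Lemma \ref{castle} gives:
\[
d/2<m\le a(\ff')=3d'/2,
\]
so $n<3n'$. In both cases \eqref{quarter} follows.

Next, $V'$ is reduced. Otherwise $G_0$ has a factor $\SL_b$, acting by its standard representation, with $b^2>\dim V'/2>v^2/8$. Since $b$ divides $v$, either $b=v$ or $b=v/2$. If $b=v$, then $G_0=\SL_v$ and there is no invariant. If $b=v/2$, then $V'=\CC^2\otimes\CC^{n'}\otimes\CC^b$ with $n'<b$. Now, for $x<y<2x$, castling takes $\CC^2\otimes\CC^x\otimes\CC^y$ to $\CC^2\otimes\CC^{2x-y}\otimes\CC^x$. Iterating, we reach a space with $y\ge2x$. There is no invariant if $y>2x$. If $y=2x$ we are in row 1, where $d=k$. By Lemma \ref{castle}, this contradicts $d=2k$.

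We can now read $V'$ off the table. If $n'=1$, then $v=3$ and $\rho\le3/2$, which is excluded. The rows with a standard factor $\SL_{n'}$, $n'\ge2$, and with $d=2k$ and $\rho>2$, are 9, 15, 17, 26 and 28. Only rows 15 and 26 are compatible with \eqref{quarter}.

The reduced spaces with $d=2k\ge6$ and $\rho>2$ lie in rows 2, 7, 9, 15, 24 and 28. So, whether or not $V$ is reduced, it appears in the following list:
\[
\begin{array}{l|c|l}
V&d&\text{dimensions of the simple factors of }\fg\\ \hline
S^2\CC^n,\ n\ge6&n&n^2-1\\
\wedge^3\CC^8&16&63\\
\wedge^2\CC^6\otimes\CC^2&12&35,\ 3\\
\CC^{64}&8&91\\
\CC^{27}\otimes\CC^2&12&78,\ 3\\
\CC^v\otimes\CC^n,\ 3\le n<v,\ v\ge5&2n&v(v-1)/2,\ n^2-1\\
\CC^7\otimes\CC^5\text{ for }G_2\times\SL_5&10&14,\ 24
\end{array}
\]
All the listed dimensions are at least $3d/2-2$, except for the two entries $3$, which are less than $d/2$. In the sixth line this follows from $n^2-1\ge3n-2$ and $v(v-1)/2\ge3v-5\ge3n-2$. So no ideal of $\fg$ satisfies \eqref{window}, a contradiction.
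\end{proof}

\subsection{Proof of Theorem \ref{D}}\label{sub:end}

By Lemma \ref{castle}, $\rho=1$ holds exactly on the castling classes of rows 4, 8 and 11. Together with \eqref{free}, this gives item i). From now on we assume $\rho>1$. We call $V$ \emph{exceptional} if it is as in item ii), and we refer to the factor $\SL_2$ singled out there as \emph{distinguished}.

\subsubsection*{Exceptional spaces are unstable}
Let $\nu$ be the invariant cubic on $J$, namely the determinant, the Pfaffian or the Cartan cubic. For $(x,y)\in J\otimes\CC^2$, let $f_1,\dots,f_4$ be the coefficients of the binary cubic $\nu(sx+ty)$. They are algebraically independent, because $\nu$ restricts to $z_1z_2z_3$ on a subspace of $J$. The discriminant of this binary cubic is an invariant of degree $12$, so it is $F$. Hence $\ff$ is a decomposition with $a(\ff)\le12=d$.

The $f_i$ are fixed by all simple factors except the distinguished one. By Lemma \ref{castle}, every exceptional space then carries a decomposition with $m=4$ and $e(\ff)\le d-4$. Since $d\le N$, we have $(d-4)/(N-3)<(d-1)/N$. So $\cT_D$ is not slope-semistable.

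\subsubsection*{The shape of a non-stable sheaf}
Suppose that $\cT_D$ is not stable. Let $\widehat G\supset G$ be the identity component of the stabilizer of $F$, and let $\cK=\cK_\ff$ be a minimal $\widehat G$-invariant extremal subsheaf. It is proper, as in \S\ref{sub:B}. Lemma \ref{num} and Proposition \ref{zero}, applied to $G$, give:
\begin{equation}\label{split}
\cT_D\simeq\cK\oplus\big(\fa\otimes\cO(-1)\big),\qquad 0<\dim\fa=m-1\le d-2.
\end{equation}
The summand $\cK(1)$ is generically generated by global sections, so $\cK$ is stable by Lemma \ref{min} ii). Since $c=0$, inequality \eqref{osc2} reads:
\begin{equation}\label{last}
d-m=e(\ff)\ge\frac{m(N+1-m)}{N}.
\end{equation}
It remains to prove that $V$ is exceptional and that $\fa$ is the distinguished $\ssl_2$. We argue by induction on $\dim V$.

\subsubsection*{Reduced spaces}
We have $\dim\fa<N\le\dim\fg$, so $\fg$ is not simple. Also $d\ge5$ by \eqref{split}. This leaves rows 1, 9, 10, 12, 13, 15, 18, 21 and 28.

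In row 1, $F$ is the generic determinant, and $\cT_D$ is stable by Theorem \ref{B} applied to $\SL_n\times\SL_n$. In rows 13, 15 and 18, with $d\ge5$, all simple factors have dimension greater than $d-2$. In the other rows, the bound $\dim\fa\le d-2$ allows only $\fa=\ssl_3$ in rows 10, 12, 21, and $\fa=\ssl_2$ in rows 9, 12, 28. In the first three cases $m=9$ and $(d,N)$ is $(15,29)$, $(12,17)$ or $(12,47)$, so \eqref{last} fails. The last three cases are the spaces $J\otimes\CC^2$, as required.

\subsubsection*{Non-reduced spaces}
Write $V=V_0\otimes\CC^n$ with $v/2<n<v$. If $\ssl_n\subset\fa$, then $m\ge n^2>(N+1)/2$. So \eqref{last} gives $d-m>(N+1-m)/2$, and therefore:
\[
2d>N+1+m>\tfrac32(N+1).
\]
This means $1<\rho<4/3$, against \eqref{div}.

Thus $\ff$ consists of $\SL_n$-invariants. By Lemma \ref{castle}, the corresponding sequence $\ff'$ on $V'$ has $a(\ff')=d'$. In particular $m\le d'\le N'$, so $\ff'$ is a decomposition of $F'$. The quotient $(\cT_{D'}/\cK_{\ff'})(1)$ has degree zero, so it is a trivial bundle and $\cT_{D'}$ is not stable.

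By induction, $V'$ is exceptional and $\cT_{D'}\simeq\cK'\oplus(\ssl_2\otimes\cO(-1))$, where only the distinguished factor acts non-trivially on $B(\cK')$. The sheaf $\cK'(1)$ is stable of positive slope, so it maps to zero in the trivial bundle above. Hence $\cK'\subset\cK_{\ff'}$, and $\ff'$ lies in $B(\cK')$.

Every simple factor of $\fa$ is a factor of the Lie algebra of $G_0$ that acts non-trivially on $\ff$, hence on $\ff'$. So $\fa$ is the distinguished $\ssl_2$ of $V'$. This factor belongs to $G_0$, so the castling transform from $V'$ to $V$ does not replace it. Therefore $V$ is exceptional, and \eqref{split} is the splitting stated in item ii). \qed

\end{document}
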